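\documentclass[aps,prl,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A Spin-Coherent Quantum Gas Microscope for Fermionic Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetism of strongly correlated fermions resides in the entanglement of their spins. Quantum gas microscopes locate fermions one by one, but the light that images and cools them erases this entanglement. Here we show theoretically that $^{40}$K atoms can be imaged by Raman sideband cooling while retaining their spin state. The optical pumping beam is replaced by a detuned frequency comb whose repetition rate matches the hyperfine splitting, so that it resets the electron and leaves the nucleus undisturbed. In the weak-excitation limit, with ideal sideband pulses and compensated light shifts, we prove that a comb of $M$ teeth causes an infidelity of order $1/M^2$ per photon, which can be below $10^{-4}$. A lower bound on the error caused by the ground hyperfine coupling has the same scaling. In this model, a single background-free exposure misses an isolated atom with probability below $10^{-4}$, holds it in the 3D motional ground state over $90\%$ of the time, and preserves its spin with a fidelity above $99\%$.
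\end{abstract}
\maketitle

The interplay of charge and spin lies at the center of the physics of correlated electrons. Quantum gas microscopes give access to both, atom by atom~\cite{gross}. Cheuk \emph{et al.}~\cite{cheuk} resolved single $^{40}$K atoms by collecting the optical pumping photons of Raman sideband cooling, with a detection fidelity above $95\%$ and a 3D ground state fraction of $72(3)\%$. Other fermion microscopes appeared in the same year~\cite{haller,parsons}. More recently, a $^{171}$Yb microscope has reached a reconstruction fidelity of $99.8\%$ and a ground state fraction near $95\%$ after recooling~\cite{villela}, and tweezer imaging of that isotope exceeds $99.9\%$~\cite{song}. None of these methods keeps a spin superposition. One spin component can be read out by first converting it into position~\cite{boll}, but the charge cannot be measured while the spin is saved for later use.

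Imaging and cooling that preserve a nuclear spin have been proposed for alkaline-earth atoms~\cite{reichenbach,shi,omanakuttan}. These schemes rely on a ground state without hyperfine coupling, and therefore exclude the alkali atoms used in most Fermi-Hubbard experiments. Far-detuned Rayleigh scattering does preserve hyperfine coherence~\cite{ozeri}, but it does not supply the optical pumping that sideband cooling needs. The remaining approaches add a cavity~\cite{vala} or ancilla atoms and Rydberg gates~\cite{chow,tsai}.

In this work, we show that the imaging cycle of Ref.~\cite{cheuk} can itself be made spin coherent. To our knowledge, this is the first scheme in which an alkali atom is both cooled and detected by its own spontaneous scattering while it stores a qubit. The idea is that the ground state has only two hyperfine levels, so the coupled motion of electron and nucleus revives exactly once per hyperfine period. Short, detuned pulses allow scattering only at these revivals, and the nucleus then acts as a noiseless subsystem~\cite{klv}. Pumping in step with a ground state splitting is a long-established way to create atomic coherence~\cite{bell,suter,jau}, the nucleus is known to be a spectator in sudden electronic processes~\cite{happer}, and combs are used to drive stimulated Raman transitions~\cite{hayes}. Our contribution is to protect an unknown state through spontaneous scattering, with explicit error bounds. All results are analytical.

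We work near zero magnetic field, set $\hbar=1$, and write the ground states as $\ket{s,m}$, with electron spin $s=\up,\dn$ and nuclear projection $m=-4,\dots,4$. The levels $F=7/2$ and $F=9/2$ have energies $\pm\omega/2$, with $\omega=2\pi\times1285.8\,$MHz~\cite{data}, and projectors
\begin{equation}
P_+=(4-2\,\mathbf I\cdot\mathbf S)/9,\qquad P_-=1-P_+ .
\label{eq:P}
\end{equation}
The two spin states of Ref.~\cite{cheuk} are $\ket{F,m_F}=\ket{9/2,-9/2}$ and $\ket{9/2,-7/2}$. The first equals $\ket{\dn,-4}$. A resonant microwave field along $z$ leaves it alone and rotates the second into $\ket{\dn,-3}$. After this pulse, the spin is stored in the nuclear qubit $m\in\{-4,-3\}$, and the electron is free to be used for cooling.

Each lattice site is modeled as a harmonic well with the frequencies $2\pi\times(280,300,260)\,$kHz of Ref.~\cite{cheuk} and vibrational numbers $\mathbf v$. A sideband pulse along axis $j$ exchanges $\ket{\dn,\mathbf v}$ and $\ket{\up,\mathbf v-\mathbf e_j}$ whenever $v_j\geq1$, as in adiabatic passage, without acting on the nucleus. To obtain such a pulse, one modulates a far-detuned Raman coupling $X$, which acts on the electron, by $1+2\cos\omega t$. In the frame rotating with the hyperfine splitting, its time average is $\sum_{a,b=\pm}P_aXP_b=X$. We treat these pulses as ideal and instantaneous.

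The difficulty lies in the optical pumping. A photon of sharp frequency reveals whether $F$ has changed, and thereby measures $\mathbf I\cdot\mathbf S$. We therefore pump with a $\sigma^-$ comb propagating along $z$, whose teeth have frequencies $\nu_n=\nu_0+n\omega$ and amplitudes $\Omega_n$. A photon emitted at $\nu_n$ may now come from any of three adjacent teeth.

Let $d_q$ be the dipole lowering operators for polarization $q=0,\pm$, normalized so that $\sum_q d_q^\dagger d_q=1$ on the $4P$ manifold. The coupling to the comb is $\sum_n\Omega_ne^{-i\nu_nt}d_-^\dagger+\mathrm{h.c.}$, and the scattering amplitudes at total energy $E$ are
\begin{equation}
A_q(E)=d_qG(E)d_-^\dagger,\quad G(E)=(E-H_{\rm fs}-h)^{-1}.
\end{equation}
Here $H_{\rm fs}$ contains the D1 and D2 energies, which differ by $2\pi\times1730.1\,$GHz. The operator $h$ contains the excited state hyperfine interaction and the decay term $-i\Gamma/2$, with $\Gamma\approx2\pi\times6\,$MHz. The largest excited hyperfine shift is $2\pi\times86\,$MHz~\cite{data}, and we use only $\|h\|\leq\omega/10$.

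To first order in the field, an atom in level $\pm$ driven by tooth $n$ acquires an excited amplitude proportional to $\Omega_nG(\nu_n\pm\omega/2)d_-^\dagger P_\pm$. Adding all paths that end with a photon of frequency $\nu_n$ and polarization $q$ gives the jump operators
\begin{equation}
K_{qn}=\sqrt\Gamma\sum_\pm P_\pm A_q(\nu_n\pm\tfrac\omega2)\,(\Omega_nP_\pm+\Omega_{n\pm1}P_\mp).
\label{eq:K}
\end{equation}
Our model is the standard weak-excitation master equation~\cite{reiter} in the rotating frame, with these jumps and the accompanying light shift $H_{\rm ls}$. It applies when the scattering rate is much less than $\Gamma/M$ for a comb of about $M$ teeth. Different $n$ are then independent channels. Each jump also carries a recoil factor $e^{i(\mathbf k-\mathbf k')\cdot\mathbf x}$, which drops out of the equation of motion of any internal observable.

We compare Eq.~(\ref{eq:K}) with the jumps of an atom without hyperfine structure, $L_{qn}=\sqrt\Gamma\,\Omega_nA^0_q(\nu_n)$, where the superscript denotes $h=0$. These act only on the electron. At an energy lying $\Delta_1$ above the D1 line and $\Delta_2$ below the D2 line, the Clebsch-Gordan coefficients give $A_+^0=0$ and
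\begin{equation}
A^0_-=\gamma-\Delta_2^{-1}+\gamma\sigma_z,\qquad A_0^0=\sqrt2\,\gamma\,\sigma_-,
\label{eq:A0}
\end{equation}
where $\gamma=(\Delta_1^{-1}+\Delta_2^{-1})/3$ and $\sigma_-=\ket\dn\bra\up$. The scattering rates of the two electron states, and the pumping rate from $\up$ to $\dn$, are
\begin{gather}
R_\dn=\Gamma\sum_n\frac{\Omega_n^2}{\Delta_{2,n}^2},\qquad
R_\up=\frac{2\Gamma}3\sum_n\frac{\Omega_n^2}{\Delta_{1,n}^2}+\frac{R_\dn}3,\nonumber\\
r=2\Gamma\sum_n\Omega_n^2\gamma_n^2 .
\end{gather}

For the envelope we take the sine window familiar from phase estimation~\cite{buzek}: $\Omega_n=\Omega\sin(\pi n/M)$ for $0\leq n\leq M$, and zero otherwise, with $M\geq100$. The center of the comb lies between the two lines, at detunings obeying $M\omega\leq\bar\Delta_1\leq\bar\Delta_2$. We define
\begin{equation}
u=\frac{\bar\Delta_1}{\bar\Delta_2},\quad R_0=\frac{\Gamma M\Omega^2}{2\bar\Delta_1^2},\quad r_0=\frac29(1+u)^2R_0 .
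\end{equation}
The weights $\Omega_n^2$ are symmetric and decrease away from the center. By the inequalities of Jensen and Chebyshev, the weighted mean of a convex function thus lies between its central value and its uniform mean over a centered band of width $\bar\Delta_1$. Hence $r\geq r_0$ and
\begin{equation}
u^2\leq\frac{R_\dn}{R_0}\leq\frac{u^2}{1-u^2/4},\qquad R_\up\leq\frac{8R_0}9+\frac{R_\dn}3 .
\label{eq:rates}
\end{equation}
The symmetry of the weights also gives $R_\dn\leq R_\up$.

With this comb, the real atom scatters almost like the hyperfine-free one. Let $D_{qn}=K_{qn}-L_{qn}$, and write $\|D\psi\|^2=\sum_{q,n}\|D_{qn}\psi\|^2$, and likewise for $K$ and $L$. We claim that every normalized internal state obeys
\begin{equation}
\|D\psi\|\leq\frac{4.06\sqrt{w_\psi r_0}+1.70\,\|L\psi\|+0.02\sqrt{R_0}}{M},
\label{eq:D}
\end{equation}
where $w_\psi=\frac12\|[P_+,\sigma_z]\psi\|^2+\|[P_+,\sigma_-]\psi\|^2\leq1.3$.

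To prove this, put $E_\pm=\nu_n\pm\omega/2$ and $\delta_\pm=\Omega_{n\pm1}-\Omega_n$. The last factor of Eq.~(\ref{eq:K}) equals $\Omega_n+\delta_\pm P_\mp$, so that
\begin{align}
D_{qn}/\sqrt\Gamma={}&\textstyle\sum_\pm\delta_\pm P_\pm A_q^0(E_\pm)P_\mp\nonumber\\
&+\textstyle\sum_\pm\Omega_nP_\pm[A_q(E_\pm)-A_q^0(\nu_n)]\nonumber\\
&+\textstyle\sum_\pm\delta_\pm P_\pm[A_q(E_\pm)-A_q^0(E_\pm)]P_\mp .
\label{eq:split}
\end{align}
In each line the two signs have orthogonal ranges. The scalar part of Eq.~(\ref{eq:A0}) drops out of the first line, whose contribution to $D\psi$ has squared norm
\begin{equation}
2\Gamma w_\psi\sum_{n=0}^{M-1}(\Omega_{n+1}-\Omega_n)^2\,\gamma^2(\nu_n+\tfrac\omega2).
\label{eq:first}
\end{equation}
Now $(\Omega_{n+1}-\Omega_n)^2\leq(\pi\Omega/M)^2(1-\sin^2\theta_n)$, with $\theta_n=\pi(n+\frac12)/M$. The band averages of $\Delta_1^{-2}$ and $\Delta_2^{-2}$ are at most $4/3$ of their central values. By Minkowski's inequality, the same holds for $\gamma^2$, whose central value we call $\bar\gamma^2$. Convexity then gives $\sum\gamma^2\leq\frac43M\bar\gamma^2$ and $\sum\gamma^2\sin^2\theta_n\geq\frac12M\bar\gamma^2$. Expression (\ref{eq:first}) is therefore at most $(5\pi^2/3)w_\psi r_0/M^2$, which yields the first term of Eq.~(\ref{eq:D}).

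For the other two lines we use the resolvent identity
\begin{equation}
G(E)-G^0(E')=G(E)\,(h+E'-E)\,G^0(E').
\end{equation}
Every $E_\pm$ that contributes is at least $(\bar\Delta_1+\omega)/2$ from both D lines, so $\|G\|$ and $\|G^0\|$ there are at most $2/\bar\Delta_1\leq2/(M\omega)$. In the second line $\|h+E'-E\|\leq0.6\,\omega$, and the two signs together contribute at most $\sqrt2\,(1.2/M)\|L\psi\|$. In the third line $\|Gh\|\leq0.2/M$, and the contribution is at most $(0.2/M)(2\pi/M)\sqrt{R_0}$. The triangle inequality gives Eq.~(\ref{eq:D}).

It remains to bound $w_\psi$. From Eq.~(\ref{eq:P}), $9[P_+,\sigma_z]=2(I_-\sigma_+-I_+\sigma_-)$ and $9[P_+,\sigma_-]=2I_z\sigma_--I_-\sigma_z$. With $c_m=(4+m)(5-m)$, the diagonal elements of the quadratic form $w$ are
\begin{equation}
w_{\dn,m}=\frac{c_m}{27},\qquad w_{\up,m}=\frac{60+m(m-1)}{81},
\label{eq:w}
\end{equation}
and none exceeds $80/81$. The only off-diagonal elements connect $\ket{\up,m}$ with $\ket{\dn,m+1}$, and have magnitude $2|m|\sqrt{c_{m+1}}/81<23/81$. Thus $w_\psi<1.3$. Combining Eqs.~(\ref{eq:rates}) and (\ref{eq:D}), the operator $\mathcal E=\sum_{q,n}D_{qn}^\dagger D_{qn}$ has norm
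\begin{equation}
\Lambda\equiv\|\mathcal E\|\leq41\,R_0/M^2 .
\label{eq:Lambda}
\end{equation}

We now turn this into a bound on decoherence. Let the nuclear qubit start maximally entangled with a reference spin, and let $\Phi$ project onto that state. The entanglement infidelity is $f=1-\Tr(\Phi\rho)$. The trap, the sideband pulses and all $L_{qn}$ commute with $\Phi$. Inserting $K=L+D$ into the master equation therefore gives exactly
\begin{equation}
\dot f=-i\langle[H,\Phi]\rangle+\tfrac12\langle\{\mathcal E,\Phi\}\rangle-\sum_{q,n}\langle D_{qn}^\dagger\Phi D_{qn}\rangle,
\label{eq:fdot}
\end{equation}
where
\begin{equation}
H=H_{\rm ls}+\frac i2\sum_{q,n}(L_{qn}^\dagger D_{qn}-D_{qn}^\dagger L_{qn})+H_c
\end{equation}
and $H_c$ describes applied compensation fields. All terms linear in $D$ have collected into a Hamiltonian.

This Hamiltonian must be compensated, as must the tensor light shift in Ref.~\cite{omanakuttan}. Since it conserves $F_z$, five real conditions suffice. The complex matrix elements $\bra{\up,-4}H\ket{\dn,-3}$ and $\bra{\up,-3}H\ket{\dn,-2}$ must vanish, and the qubit splitting must be the same for $\up$ and $\dn$. On the four states that carry the qubit, $H$ is then an electron operator plus a multiple of $I_z$. The latter is a known precession, which we absorb by letting $\Phi$ rotate with it, and the first term of Eq.~(\ref{eq:fdot}) disappears.

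The five conditions can be met with the repetition rate and a magnetic field along $z$. Let $\tau=P_+-P_-$. The part of $S_z$ that preserves $F$ is $-\tau F_z/9$, and the square of the remainder is $\frac14-F_z^2/81$. A resonant microwave tone of suitable phase generates $i[\tau,S_z]$, and a tone at $\omega/2$ generates $iF_z[\tau,S_z]$ in second order. Together they cancel the imaginary parts of the two matrix elements, which belong to $F_z=-7/2$ and $-5/2$. A small offset of the repetition rate, a static field, and an off-resonant tone generate $\tau$, $\tau F_z$, and $\tau(\frac14-F_z^2/81)$, each with either sign. They thus provide $\tau g(F_z)$ for any quadratic $g$, which also absorbs the level shifts from the first two tones. We choose $g(-7/2)$ and $g(-5/2)$ to cancel the real parts. The value $g(-9/2)$ shifts only $\ket{\dn,-4}$ and equalizes the splittings.

The last term of Eq.~(\ref{eq:fdot}) never increases $f$, and the middle term is at most $\Lambda$. After an exposure time $t$, we obtain our main result,
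\begin{equation}
f\leq41\,R_0t/M^2 .
\label{eq:main}
\end{equation}
It holds for any sequence of sideband pulses and any state of motion. The widest allowed comb has $u=1$ and $M=672$. Every state then scatters at a rate of at least $(\sqrt{R_\dn}-\sqrt\Lambda)^2>0.98R_0$, so the infidelity is below $10^{-4}$ per scattered photon. An uncompensated Hamiltonian $\delta H$ adds at most $2\|\delta H\|\sqrt f$ to $\dot f$, in which case $\sqrt f\leq\sqrt{\Lambda t}+\|\delta H\|t$.

The same light cools the atom. Moving the comb toward the D1 line makes $\dn$ darker and improves the cooling, so we now take $u=2/5$ and $M=384$, and quote rates in units of $R_0$. Equations (\ref{eq:rates}) and (\ref{eq:D}) give $r_0=98/225$, $4/25\leq R_\dn\leq1/6$, $R_\up\leq17/18$, and $\Lambda\leq22.4/M^2$. The square root of any rate of the real atom differs from its hyperfine-free value by at most $\sqrt\Lambda$. For every $m$, the real atom is thus pumped from $\up$ to $\dn$ at a rate above $0.419$, and in reverse at a rate below $1.6\times10^{-4}$. Its total scattering rate is below $0.969$ in $\up$, below $0.177$ in $\dn$, and above $0.150$ in every state.

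We describe the cooling by the usual rate equations for the populations of $\ket{s,m,\mathbf v}$. These apply because the trap frequencies far exceed the scattering rates, and because the light shift between $\up$ and $\dn$, of order $R_0\bar\Delta_1/\Gamma$, far exceeds all couplings between them. The sideband pulses conserve $Q=v_x+v_y+v_z+\delta_{s,\up}$, and each pumping event lowers it by one. The emission pattern is inversion symmetric, so the mean of $|\mathbf k-\mathbf k'|^2$ is $2k^2$. With a recoil energy of $2\pi\times8.5\,$kHz, a photon therefore adds on average at most $2\times8.5/260<0.066$ vibrational quanta. This step needs no Lamb-Dicke expansion. If $p$ is the population of $\up$,
\begin{align}
\frac{d\langle Q\rangle}{dt}\leq{}&-0.419\,p+1.6\times10^{-4}(1-p)\nonumber\\
&+0.066\,[0.969\,p+0.177(1-p)]\nonumber\\
\leq{}&\;0.0119-0.366\,p .
\end{align}
An atom from the lowest band starts at $Q=0$, and $Q$ cannot become negative. Integration shows that the average of $p$ over any exposure satisfies $\bar p<0.033$.

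Let the sideband pulses be applied along randomly chosen axes, in the limit where they are much more frequent than scattering events. They then equalize the populations of all states with the same $Q$ and $m$. Of these, $(Q+1)(Q+2)/2$ have $s=\dn$ and $Q(Q+1)/2$ have $s=\up$. For $Q=1$, one quarter are $\up$ and three quarters are vibrationally excited. For $Q\geq2$, at least one third are $\up$. The probability of vibrational excitation is hence at most $3p$, and the 3D ground state fraction, averaged over the exposure, exceeds $90\%$.

Because the atom is mostly in $\dn$, its spin fares better than Eq.~(\ref{eq:main}) suggests. Conservation of $F_z$ makes $\Phi\mathcal E\Phi$ diagonal in $s$. Its value for $\dn$ is the mean of $\|D\psi\|^2$ over $\ket{\dn,-4}$ and $\ket{\dn,-3}$, for which $w=0$ and $8/27$. By Eq.~(\ref{eq:D}), this mean is at most $2.62/M^2$. Moreover, $0\leq\mathcal E\leq\Lambda$ implies $\|(1-\Phi)\mathcal E\Phi\|\leq\Lambda/2$. The Cauchy-Schwarz inequality applied to Eq.~(\ref{eq:fdot}) now gives
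\begin{equation}
M^2\dot f\leq2.62+22.4\,p+11.2\sqrt f .
\end{equation}
For an exposure $t=320/R_0$, the largest value reached by $f$ obeys $f\leq0.0073+0.025\sqrt f$, and so $f<0.01$. During this time the atom scatters at least 48 photons on average. If each is detected with the $20\%$ efficiency of Ref.~\cite{cheuk}, the probability of recording none is below $e^{-9.6}<10^{-4}$. Detection, cooling and spin coherence are thus obtained in the same exposure.

To see whether another envelope could do fundamentally better, consider arbitrary complex amplitudes on the teeth $n=1,\dots,M-1$, at any detuning. For this comparison only, we neglect the excited state hyperfine interaction, so that $A_0(E)=\alpha(E)\sigma_-$ for a scalar $\alpha$. Equation (\ref{eq:K}) gives
\begin{equation}
K_{0n}\ket{\up,m}=\sqrt\Gamma\,(a_nP_++a_{n-1}P_-)\ket{\dn,m},
\end{equation}
where $a_n=\alpha(\nu_n+\frac\omega2)\bra{\up,m}\Omega_nP_++\Omega_{n+1}P_-\ket{\up,m}$ vanishes outside $0\leq n\leq M-1$. These pumping photons are emitted at the total rate $\Gamma\sum|a_n|^2$. Since $|\bra{\up,m-1}P_+\ket{\dn,m}|^2=c_m/81$, they change $m$ at the rate $(\Gamma c_m/81)\sum|a_n-a_{n-1}|^2$. The lowest eigenvalue of the discrete Dirichlet Laplacian on $M$ sites is $4\sin^2[\pi/(2M+2)]$. The probability that a pumping photon changes the nuclear state is therefore at least
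\begin{equation}
\frac{4c_m}{81}\sin^2\frac{\pi}{2M+2},
\end{equation}
with $c_m\geq8$ for all $m\neq-4$. This exceeds $5\%$ for a pump with one or two teeth, and approaches $0.97/M^2$ for $m=-3$ and a wide comb. No shaping of the comb improves on the $1/M^2$ law.

These bounds hold within the stated model and are not measured performance. The model omits hopping, loss, doubly occupied sites, background counts, and errors or scattering from the Raman and lattice beams. Our claim of an advance over current experiments therefore concerns spin coherence, rather than detection fidelity or temperature alone. About ten detected photons suffice only for well-separated sites, and a dense lattice must first be expanded or be exposed for longer at a correspondingly larger $f$.

The technical demands are also substantial. We estimate that a one-second exposure needs $2\,$ps pulses with a mean intensity of $0.8\,$kW/cm$^2$, for which the weak-excitation parameter is $MR_0/\Gamma\approx3\times10^{-3}$. The offset $\nu_0$ should keep the extrapolated comb away from the D1 resonances, to avoid multiphoton excitation. The fluorescence shares the spectrum of the pump, so stray light must be rejected by geometry or timing. The light shift changes the qubit phase by roughly $\omega/9\Gamma\approx24\,$rad per photon, which suggests that the intensity must be known and uniform to about $10^{-4}$. Magnetic shielding is needed as well.

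In conclusion, we have shown that ground state hyperfine coupling need not destroy the spin of a fermion during Raman sideband imaging. Pumping with a comb locked to the hyperfine splitting lowers the infidelity per photon as the inverse square of the bandwidth, to below $10^{-4}$ for $^{40}$K. Such a microscope could locate the holes in a doped antiferromagnet and leave the spins available for a second measurement, chosen in light of the first. It could also let a Maxwell's demon~\cite{weiss} sort atoms that are already entangled. Since the mechanism needs only two ground hyperfine levels and a much larger fine structure splitting, it should extend to rubidium, cesium and alkali-like ions.

\end{document}
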